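\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\tr{\operatorname{tr}}
\def\div{\operatorname{div}}
\def\wh{\widehat}
\def\ol{\overline}
\def\p{\partial}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\mS{\mathbb{S}}

\begin{document}

\title[Cone singularities of logarithmic order]{Cone singularities of logarithmic order and the Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$, $n\ge3$, be a closed manifold with Yamabe invariant $\sigma(M)\le0$. Let $g$ be a unit volume metric with scalar curvature at least $\sigma(M)$ outside a submanifold $N$ of codimension two. We show that $g$ is Einstein, and that its singularity is removable, if it differs from an edge metric with cone angles $\le2\pi$ by $o(|\log r|^{-1/2})$, where $r$ is the distance to $N$. No derivative of the error is controlled. The theorems of Li--Mantoulidis and of Cheng--Lee--Tam require decay like a power of $r$, with two derivatives. Our rate is optimal: every closed manifold of dimension at least three carries a metric which has positive scalar curvature outside some such $N$ and differs from a smooth metric by $O(|\log r|^{-1/2})$.
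\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Throughout, $M^n$ is a closed connected smooth manifold with $n\ge3$. We write $\cS(g)$ for the scalar curvature of a metric $g$ and $V_g(M)$ for its volume. The {\it Yamabe invariant} of $M$ is
$$
\sigma(M)=\sup_{\mathcal C}\inf_{g\in\mathcal C}V_g(M)^{\frac2n-1}\int_M\cS(g)\,dV_g,
$$
where $\mathcal C$ runs over the smooth conformal classes. When $\sigma(M)\le0$, every smooth unit volume metric with $\cS(g)\ge\sigma(M)$ is Einstein and has $\cS(g)=\sigma(M)$; see \cite[pp.~126--127]{Schoen}. We ask how singular $g$ may be in codimension two before this fails.

Let $N\subset M$ be a closed embedded submanifold of codimension two, possibly disconnected. Identify a neighbourhood of $N$ with a disc bundle in a Euclidean plane bundle with a metric connection. The bundle need not be trivial or orientable. Let $(r,\theta)$ be polar coordinates in the fibres and let $d\theta+\zeta$ be the connection form, which is defined up to sign. Given a smooth metric $\omega$ on $N$ and a smooth function $\b:N\to(0,1]$, the {\it edge metric} with cone angle $2\pi\b$ is
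\be\label{e-model}
g_\b=dr^2+\b^2r^2(d\theta+\zeta)^2+\omega .
\ee

Cheng, Lee and Tam \cite[Theorem 1.1]{CLT} proved the following. Suppose $\sigma(M)<0$, and let $g$ be a smooth metric on $M\setminus N$ with unit volume and $\cS(g)\ge\sigma(M)$. If $N$ is two-sided and, near $N$,
\be\label{e-old}
g=g_\b+r^{1+\eta}h,\qquad \|h\|_{C^2}<\infty,\qquad \eta>\max\{1,2-\tfrac4n\},
\ee
then $g$ extends to a $C^{2,\gamma}$ Einstein metric. The case $\cS(g)\ge0$ had been treated by Li and Mantoulidis \cite{LM} under a similar condition on the order. Both proofs round off the cone and then make a conformal change, which needs the error in the scalar curvature to lie in $L^q$ for some $q>n/2$.

Other removability theorems assume Sobolev regularity, namely $W^{1,p}$ with $p>n$ \cite{ST}, or $L^\infty\cap W^{1,n}$ together with a distributional curvature bound \cite{LLS}. For merely continuous metrics, Lee and Tam \cite{LT} obtained rigidity when the singular set has codimension strictly larger than two. The recent results on $L^\infty$ metrics in \cite{CFZ,KWW,WWX} also concern codimension larger than two.

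Our main result replaces \eqref{e-old} by a logarithmic bound on the size of the error.

\begin{thm}\label{t-cone}
For $n\ge3$ and $0<\b_0\le1$ there is $\delta=\delta(n,\b_0)>0$ with the following property. Let $g$ be a smooth metric on $M^n\setminus N$. Suppose that, for some edge metric with $\b_0\le\b\le1$,
\be\label{e-hyp}
|g-g_\b|_{g_\b}\le\delta\left(1-\b+|\log r|^{-\frac12}\right)\qquad\text{near }N.
\ee
If $\sigma(M)\le0$, $V_g(M)=1$ and $\cS(g)\ge\sigma(M)$ on $M\setminus N$, then $\b\equiv1$ and $g$ is Einstein with scalar curvature $\sigma(M)$. Moreover $g=\Phi^*g_E$ on $M\setminus N$, where $g_E$ is a smooth Einstein metric on $M$ and $\Phi$ is a bi-Lipschitz homeomorphism of $M$ which is smooth outside $N$.
\end{thm}

Condition \eqref{e-hyp} holds whenever $g-g_\b=o(|\log r|^{-1/2})$. If $\b<1$ everywhere, then $g-g_\b=o(1)$ is enough. The theorem of \cite{CLT} follows, because \eqref{e-old} with $\b\equiv1$ says that $g$ is $C^{2,\gamma}$. In general the map $\Phi$ is needed, since one may pull back an Einstein metric by a $C^{1,\a}$ diffeomorphism which is smooth only outside $N$.

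One might expect $o(1)$ to suffice in all cases. This is false, and the logarithmic rate cannot be improved.

\begin{thm}\label{t-example}
On every closed manifold $M^n$, $n\ge3$, there are a smooth metric $g_0$, a closed codimension two submanifold $N$ with trivial normal bundle, and a continuous metric $g$, smooth on $M\setminus N$, such that $\cS(g)\ge1$ on $M\setminus N$ and
$$
r^j|\nabla^j(g-g_0)|\le C_j|\log r|^{-\frac12}\qquad\text{near $N$, for all $j\ge0$.}
$$
\end{thm}

In Fermi coordinates $g_0$ differs by $O(r)$ from an edge metric with $\b\equiv1$. So Theorem \ref{t-cone} fails, on every $M$ with $\sigma(M)\le0$, if $\delta$ is replaced by a large constant. We do not determine the best $\delta$.

Theorem \ref{t-cone} is a consequence of the following smoothing result.

\begin{thm}\label{t-flow}
Let $g$ satisfy \eqref{e-hyp} with $\delta=\delta(n,\b_0)$, and let $\cS(g)\ge\kappa$ on $M\setminus N$ for some $\kappa\in\R$. Then there is a smooth family of metrics $g(t)$ on $M$, $0<t\le T$, which solves the Ricci flow up to diffeomorphisms, such that:
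\begin{enumerate}
\item[(i)] $g(t)$ is uniformly equivalent to $g$, and $g(t)\to g$ in $C^\infty_{loc}(M\setminus N)$ as $t\to0$;
\item[(ii)] $\cS(g(t))\ge\kappa$ on $M$;
\item[(iii)] $\liminf_{t\to0}t\,\cS(g(t))\ge c(1-\b)$ on $N$, where $c=c(n,\b_0)>0$.
\end{enumerate}
\end{thm}

Ricci flows out of conical spaces have been constructed from the stability of expanding solitons \cite{DL} by Gianniotis--Schulze \cite{GS} and, for singularities along a curve, by Lavoyer \cite{Lavoyer}; see \cite{CLL} for a general stability theorem. We use the same idea, and give a direct proof of the weighted estimate that we need.

The main point is (ii). Following \cite{LT}, we study the integral of $(\kappa-\cS)_+$. The estimate in \cite{LT} loses a small power of $t$, which is affordable only in codimension larger than two. We show that the loss is at most $|\log t|^{C\delta^2}$, because the terms linear in the perturbation form a space-time divergence. This loss is beaten by the size $|\log t|^{-1/2}$ of the integral itself.

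We construct the flow in \S\ref{s-flow} and estimate its scalar curvature in \S\ref{s-scalar}. Theorems \ref{t-flow} and \ref{t-cone} are proved in \S\ref{s-cone}. Theorem \ref{t-example} is proved in \S\ref{s-example}, which is independent of the other sections.

\section{A Ricci--DeTurck flow}\label{s-flow}

In \S\S\ref{s-flow}--\ref{s-cone}, $g$ satisfies \eqref{e-hyp}. Constants $c,C,C_i,A,A_i$ are positive and depend only on $n$ and $\b_0$, and $\delta$ is small in terms of them. The constant $C'$, and the constants implicit in $O(\cdot)$, may depend on all the data, including $\delta$. So may $T$, which we decrease whenever necessary. Put
$$
b=1-\b,\qquad \ell(t)=|\log t|^{-\frac12}.
$$

Fix a small $r_1>0$ such that \eqref{e-hyp} holds for $r\le4r_1$. Extend $\b$ to a smooth function $M\to[\b_0,1]$ which is constant on the fibres of $\{r\le4r_1\}$. Extend $g_\b$ to $M\setminus N$ by gluing it to $g$ with a cutoff in $\{3r_1\le r\le4r_1\}$. Finally, modify $r$ in $\{r_1\le r\le3r_1\}$, using a fixed nondecreasing profile rescaled by $r_1$, so that it extends to the rest of $M$ as the constant $2r_1$. Then
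\be\label{e-initial}
|g-g_\b|_{g_\b}\le C\delta\,(b+\ell(r^2))\qquad\text{on }M\setminus N.
\ee
We write
$$
s=r/\sqrt t,\qquad \mu=\ell(r^2+t),
$$
and $\ell$ without argument means $\ell(t)$. We may assume $r^2+t\le e^{-1}$. Then
\be\label{e-mu}
\ell^2\le\mu^2\le\ell^2\left(1+\log(1+s^2)\right)\le\ell^2(1+s^2).
\ee

Our background metric is built from the expanding solitons on $\R^2$, in the explicit form of \cite{GHMS}. Let $R_0=\b^{-1}-1$, and define functions $R\in[0,R_0]$ and $P$ of $(s,\b)$ by
$$
Re^R=R_0e^{R_0}e^{-s^2/4},\qquad P=e^{R_0-R-s^2/4}.
$$
They are smooth in $(s^2,\b)$ and satisfy
$$
R=R_0P,\qquad e^{-s^2/4}\le P\le Ce^{-s^2/4},\qquad (1+R)\,\p_sP=-\tfrac12sP.
$$
For constant $\b$, consider on $\R^2$ the metric $\gamma=(1+R)^{-2}dr^2+\b^2r^2d\theta^2$ and the vector field $X_0=\frac{R}{2t}r\p_r$. The last identity gives, by direct computation,
\be\label{e-soliton}
\begin{gathered}
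\cS(\gamma)=\frac Rt,\qquad \p_t\gamma=-2\Ric(\gamma)+L_{X_0}\gamma,\\
(\p_t-\Delta_\gamma-X_0)P=\frac{1+R}tP,\qquad |\nabla\log P|_\gamma^2=\frac{s^2}{4t}.
\end{gathered}
\ee
Now let $\b$ vary. With a cutoff $\chi(r)$ equal to $1$ for $r\le r_1/2$ and to $0$ for $r\ge r_1$, define on $M$
$$
\wh g(t)=g_\b+\chi\left((1+R)^{-2}-1\right)dr^2,\qquad X=\chi\frac{R}{2t}r\p_r,\qquad E=\p_t\wh g+2\Ric(\wh g)-L_X\wh g.
$$
Then $\b_0^2g_\b\le\wh g\le g_\b$. Away from $N$, both $\wh g$ and $X$ are smooth up to $t=0$, and $\wh g(0)=g_\b$.

By {\it adapted coordinates} at $y_0\in N$ we mean coordinates $z=(x,y)\in\R^2\times\R^{n-2}$ centred at $y_0$, in which $x$ is given by an orthonormal frame with $\zeta(y_0)=0$, and $y$ is a chart of $N$ with $\omega(y_0)$ Euclidean. We choose them with bounds uniform in $y_0$. The Euclidean metric is denoted by $g_e$. In this section, norms and $\nabla$ refer to $\wh g(t)$.

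\begin{lma}\label{l-background}
For $0<t\le T$ the metric $\wh g(t)$ is smooth on $M$. After parabolic rescaling by $t$, any fixed number of derivatives of $\wh g$ and $X$ are bounded by $C$ in coordinate balls of unit size. Moreover:
\begin{enumerate}
\item[(i)] $|\nabla r|^2+r|\nabla^2r|+r|X(r)|\le C$.
\item[(ii)] $t^{j/2}|\nabla^jE|=O(t^{-1/2})$ for each $j$.
\item[(iii)] $|\wh\Rm|\le CR/t+O(t^{-1/2})$, and $2\wh\Rm(h,h)\le(R/t+O(t^{-1/2}))|h|^2$ for symmetric tensors $h$. The sign convention is $\wh\Rm(\wh g,\wh g)=\cS(\wh g)$.
\item[(iv)] For fixed $q\in(0,1)$ and $j=1,2$, we have $t^{j/2}|\nabla^jP^q|\le C(1+s)^jP^q+O(t^{1/2})$, and
$$
(\p_t-\Delta_{\wh g}-X)P^q=\frac qt\left(1+R+(1-q)\frac{s^2}4\right)P^q+O(t^{-1/2}).
$$
\item[(v)] In adapted coordinates, for small $|z|$ and $j\le5$,
$$
t^{\frac j2}|\p^j(\wh g-g_e)|+t^{\frac{j+1}2}|\p^jX|\le Cb+C'(|z|+\sqrt t).
$$
\end{enumerate}
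\end{lma}

\begin{proof}
On $\{r\ge r_1/2\}$ everything is smooth up to $t=0$, and $R,P$ vanish to infinite order at $t=0$. Also $r$ is constant wherever $g_\b$ differs from \eqref{e-model}. So the assertions are clear there.

For $r\le r_1/2$ put $\xi=x/\sqrt t$. The matrix of $\gamma$ in the coordinates $x$ is
$$
\b^2I+\left((1+R)^{-2}-\b^2\right)|\xi|^{-2}\,\xi\otimes\xi .
$$
It is smooth in $(\xi,\b)$, since $1+R=\b^{-1}$ at $\xi=0$. It equals $I$ when $\b=1$, and its derivatives $\p_\xi^j\p_\b^l$ are bounded by a multiple of $(1+|\xi|)^{-j}$. The metric $\wh g$ is the sum of $\omega$ and this matrix evaluated on $dx+\zeta x^\perp$, where $x^\perp=(-x_2,x_1)$. This gives smoothness, the rescaled bounds and (v). The Christoffel symbols are bounded by $C/(r+\sqrt t)$ plus a constant depending only on \eqref{e-model}, which gives (i) for small $r_1$.

Next freeze the coefficients at $y_0$; that is, compare $\wh g$ with $\gamma+|dy|^2$, where $\b=\b(y_0)$. The difference vanishes on the fibre over $y_0$. There any nonzero derivative of it includes a derivative in $y$, so those of order $j$ are $O(t^{(1-j)/2})$. The same holds for $t\p_t\wh g$, $\sqrt tX$ and $P^q$. Hence (ii)--(iv) follow from \eqref{e-soliton}. For (iii), note that in the product metric $\wh\Rm(h,h)=(R/t)h_1h_2$, where $h_1,h_2$ are the eigenvalues of the restriction of $h$ to the surface.
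\end{proof}

We consider the flow
\be\label{e-flow}
\p_tg(t)=-2\Ric(g(t))+L_Zg(t),\qquad Z^k=X^k+g^{ij}(\Gamma_{ij}^k-\wh\Gamma_{ij}^k),
\ee
where $g^{ij}$ and $\Gamma$ belong to $g(t)$. On functions put
$$
\Box=\p_t-\Delta_{g(t)}-Z=\p_t-g^{ij}\nabla_i\nabla_j-X .
$$
By Shi's formula \cite[Lemma 2.1]{Shi}, the tensor $h=g(t)-\wh g(t)$ satisfies
\be\label{e-h}
\begin{split}
(\p_t-L_X)h={}&g^{ij}\nabla_i\nabla_jh+2\wh\Rm(h)-\wh\Ric\circ h-h\circ\wh\Ric\\
&+\wh\Rm*h*h+\nabla h*\nabla h-E,
\end{split}
\ee
where the contractions $*$ have coefficients depending smoothly on $h$.

We use the standard local estimates for this system; see \cite[\S4]{Shi} and \cite{Simon}. They say that if $|h|$ is smaller than a dimensional constant on a parabolic cylinder where the background is bounded with its derivatives, then all derivatives of $h$ are bounded on smaller cylinders. The bounds hold up to the initial time where the initial data are bounded in $C^\infty$. The time dependence of $\wh g$, and the terms with $X$ and $E$, only add bounded lower order terms in these Bernstein estimates.

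\begin{prop}\label{p-flow}
There is a smooth solution of \eqref{e-flow} on $M\times(0,T]$ which is smooth up to $t=0$ on $M\setminus N$, with initial value $g$, such that
\be\label{e-hest}
t^{j/2}|\nabla^jh|\le C\delta(b+\mu)\quad(0\le j\le4),\qquad t\,\cS(g(t))\ge R-C\delta(b+\mu).
\ee
\end{prop}

\begin{proof}
Let $\phi$ be a cutoff with $\phi=0$ on $[0,\frac12]$ and $\phi=1$ on $[1,\infty)$. For small $\tau>0$, solve \eqref{e-flow} from time $\tau$ with the smooth data $h(\tau)=\phi(r/\sqrt\tau)(g-g_\b)$. We estimate the solution for as long as $|h|\le\e_0$, where $\e_0=\e_0(n,\b_0)$ is small. Put
$$
p=1+\frac{\b_0}4,\qquad p'=1+\frac{\b_0}2,\qquad q=1-\frac{\b_0}4 .
$$
In the equation for $|h|^2$, the Ricci terms of \eqref{e-h} cancel against those from $(\p_t-L_X)\wh g$. With $D=g^{ij}\langle\nabla_ih,\nabla_jh\rangle$, Lemma \ref{l-background} gives
$$
\Box|h|^2\le-(2-C|h|)D+(2+C|h|)\frac Rt|h|^2+C't^{-\frac12}|h|.
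$$
Also $g^{ij}\nabla_i|h|^2\nabla_j|h|^2\le4|h|^2D$. So the gradient terms in $\Box|h|^p$ are at most $\frac p2|h|^{p-2}(2-2p+C|h|)D\le0$. Hence, where $h\ne0$,
\be\label{e-hp}
\left(\Box-p'R/t\right)|h|^p\le C't^{-\frac12}.
\ee

We construct a supersolution. Since $R/(1+R)\le1-\b_0$, we have $q(1+R)-p'R\ge q-p'(1-\b_0)>0$. By Lemma \ref{l-background}(iv), for small $\e_0$,
$$
(\Box-p'R/t)P^q\ge c(1+s^2)P^q/t-C't^{-\frac12}.
$$
As $R\le CP^q$, we can choose $A_0$ such that $F=1+A_0P^q$ satisfies
\be\label{e-F}
(\Box-p'R/t)F\ge(1+s^2)P^q/t-C't^{-\frac12},\qquad 1\le F\le C.
\ee
Let
$$
\varrho=r^2+A_1t,\qquad \Omega=b+\ell(\varrho),\qquad \Theta=\Omega^p+t^{\frac14}.
$$
We have $\ell'(\varrho)=\ell(\varrho)^3/2\varrho$ and $|\ell''(\varrho)|\le C\ell'(\varrho)/\varrho$. All terms which contain a derivative of $b$ are $O(t^{-1/2})$. By Lemma \ref{l-background}(i), for large $A_1$,
$$
\Box\Theta\ge p\,\Omega^{p-1}(A_1-C)\ell'(\varrho)+\tfrac14t^{-\frac34}-C't^{-\frac12}\ge\tfrac18t^{-\frac34}.
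$$
Moreover
$$
2|g^{ij}\nabla_i\Theta\nabla_jF|\le C\ell(\varrho)^2\,\Theta\,(1+s^2)P^q/t+C't^{-\frac12},
$$
and $C\ell(\varrho)^2\le1$ when $r_1$ and $T$ are small. With \eqref{e-F} this gives
$$
(\Box-p'R/t)(\Theta F)\ge\tfrac18t^{-\frac34}-C't^{-\frac12}.
$$
By \eqref{e-initial}, we have $|h|^p<(C_1\delta)^p\Theta F$ at time $\tau$ for some $C_1$. By \eqref{e-hp} and the maximum principle, this persists up to a time $T$ independent of $\tau$. Thus $|h|\le C\delta(b+\mu)$, which is less than $\e_0/2$ for small $\delta$. Hence the solution exists on $[\tau,T]$.

By the local estimates, a subsequence converges as $\tau\to0$, and the limit is smooth up to $t=0$ away from $N$. On a parabolic cylinder of size $\sqrt t$ at time $t$, the rescaled derivatives of $h$ are bounded. We may therefore regard \eqref{e-h} as a linear system for $h$ with source $-E$. On such a cylinder $b+\mu$ varies by a bounded factor, so the Schauder estimates give $t^{j/2}|\nabla^jh|\le C\delta(b+\mu)+C'\sqrt t$. The last term is at most $\delta\mu$ for $t\le T$. The bound for $\cS(g(t))$ follows, because $\cS(\wh g)=R/t+O(t^{-1/2})$.
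\end{proof}

\section{Estimates on the scalar curvature}\label{s-scalar}

In this section we assume $\cS(g)\ge\kappa$ on $M\setminus N$, with $\kappa\le0$. Write $\cS$ and $\Ric$ for the curvatures of $g(t)$, and put
$$
w=(\kappa-\cS)_+,\qquad \Psi=\frac t{(r^2+t)^2}.
$$
Since $\Box\cS=2|\Ric|^2$, we have $\Box w\le0$ where $w>0$. Also $w\le C/t$ by \eqref{e-hest}. Away from $N$, the function $w$ is continuous up to $t=0$ and vanishes at $t=0$.

By Lemma \ref{l-background}(i), we can fix $A$ such that, for all $a\ge0$ and $m=4,5$,
\be\label{e-Psi}
\begin{gathered}
\Box\Psi\ge\frac{3\Psi}{4t}\ \text{ on }\{s\ge A\},\qquad \Box\Psi\ge-\frac{C\Psi}t\ \text{ everywhere},\\
\Box\left(t(r-a)^{-m}\right)>0\ \text{ on }\{r-a\ge A\sqrt t\}.
\end{gathered}
\ee
Since $R\ge be^{-s^2/4}$, it follows from \eqref{e-hest} and \eqref{e-mu} that, for small $\delta$,
\be\label{e-core}
t\cS\ge c\,(b-C_2\delta\ell)\qquad\text{on }\{s\le A\}.
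\ee

\begin{lma}\label{l-tail}
$w\le C\ell\Psi$ on $M\times(0,T]$.
\end{lma}

\begin{proof}
For $a>0$, the maximum principle on $\{r-a\ge A\sqrt t\}$ gives $w\le Ct(r-a)^{-4}$ there. Letting $a\to0$, we get $w\le Ctr^{-4}$ on $\{s\ge A\}$.

On $\{s\le A\}$ the lemma holds by \eqref{e-core}. On $\{s\ge A\}$, compare $w$ with $C\ell\Psi+\e tr^{-5}$, where $\e>0$. This is a supersolution, because $\ell$ is increasing. It dominates $w$ on $\{s=A\}$, at $t=0$ away from $N$, and, by the first step, near $N\times\{0\}$. Hence it dominates $w$ on $\{s\ge A\}$. Now let $\e\to0$.
\end{proof}

The next proposition improves the logarithm to a power.

\begin{prop}\label{p-key}
If $\delta=\delta(n,\b_0)$ is small enough, then $\sup_Mw(\cdot,t)\le Ct^{-1+\frac1{32}}$ for all small $t$.
\end{prop}

\begin{proof}
Fix a small time $t_1$ and put
$$
a=t_1^{1/4},\qquad \tau=\exp\left(-t_1^{-1/8}\right),\qquad\text{so that}\qquad \ell(\tau)=t_1^{1/16}.
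$$
Where $r\ge a/2$, Lemma \ref{l-tail} gives $w(\cdot,t_1)\le C$. It remains to bound $w(z,t_1)$ for $|z|\le a/2$ in adapted coordinates at an arbitrary $y_0\in N$. Let $B=\{|z|\le a\}$. On $2B$ we have $|b-b(y_0)|\le C'a\le\delta\ell(\tau)$.

To handle $\p B$, define on $B\times[\tau,t_1]$
$$
\Xi=\frac t{\tau^2}\exp\left(\frac{\sqrt{|z|^2+t_1}-a+C_3\sqrt t}{\sqrt{t_1}}\right).
$$
The first order coefficients of $\Box$ are bounded by $C/\sqrt t$. Hence, for large $C_3$ and small $t_1$,
\be\label{e-Xi}
\Box\Xi\ge\Xi/t,\qquad \Xi\ge1/t\ge w\ \text{ on }\p B,\qquad \Xi(z,t_1)\le1\ \text{ for }|z|\le a/2 .
\ee
The last inequality holds because $\Xi(z,t_1)\le C\exp(2t_1^{-1/8}-\frac12t_1^{-1/4})$ for such $z$.

Let $t_0$ be the largest $t\in[\tau,t_1]$ with $b(y_0)\ge(C_2+1)\delta\ell(t)$, and let $t_0=\tau$ if there is none.

\medskip
{\it Step 1: the interval $[\tau,t_0]$.} We claim that
\be\label{e-step1}
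w\le C\ell(\tau)\Psi+\Xi\qquad\text{on }B\times[\tau,t_0].
\ee
At $t=\tau$ this is Lemma \ref{l-tail}. If $t_0>\tau$, then by \eqref{e-core} we have $w=0$ on the part of this cylinder where $s\le A$. So \eqref{e-step1} follows from \eqref{e-Psi}, \eqref{e-Xi} and the maximum principle. If $t_0=t_1$, the proof is finished. From now on assume $t_0<t_1$.

\medskip
{\it Step 2: a linear inequality on $[t_0,t_1]$.} On $2B\times[t_0,t_1]$ we have $b\le C\delta\ell$. By Lemma \ref{l-background}(v) and \eqref{e-hest}, the tensor $H=g(t)-g_e$ and the field $Z$ satisfy there
\be\label{e-HZ}
t^{\frac j2}|\p^jH|\le C\delta\mu\quad(j\le4),\qquad t^{\frac{j+1}2}|\p^jZ|\le C\delta\mu\quad(j\le3).
\ee
Let $Q$ be the $g(t)$-trace of $\Ric$ over the plane spanned by $\p_{x_1}$ and $\p_{x_2}$, and put $V=2Q-\cS$. Then $|V|\le C\delta\mu/t\le1/(4t)$, and
$$
2|\Ric|^2\ge Q^2\ge2Q\cS-\cS^2=V\cS .
$$
Where $w>0$ we have $w\le-\cS$, since $\kappa\le0$. So there $\Box w=-2|\Ric|^2\le-\frac w{|\cS|}V\cS=Vw$. That is,
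\be\label{e-Lw}
\cL w\le0\ \text{ on }\{w>0\},\qquad\text{where }\cL=\Box-V .
\ee

\medskip
{\it Step 3: an approximate solution.} In this step $\Delta$, $\nabla$, $\div$ and $\tr$ are Euclidean. Let
$$
G=t^{-1}e^{-s^2/4},\qquad G_*=t^{-1}e^{-s^2/5}.
$$
The function $G$ solves the heat equation and does not depend on $y$. We claim that there is a function $G_1$ on $B\times[t_0,t_1]$ with
\be\label{e-corrector}
|G_1|\le C\delta\ell\,G_*,\qquad |\cL(G+G_1)|\le C\delta^2\ell^2\Psi/t .
\ee

Write $\approx$ for equality up to an error bounded by $C\delta^2\mu^2/t$. Let the index $\a$ run over the $y$-directions, and put
$$
\cT=\sum_\a H_{\a\a},\qquad \Lambda=\sum_\a\Ric_{\a\a},\qquad \xi_j=\p_iH_{ij}-\tfrac12\p_j\tr H .
$$
Then $V\approx\cS-2\Lambda$. By \eqref{e-HZ} and \eqref{e-flow},
$$
2\Ric_{ij}\approx-\Delta H_{ij}+\p_i\xi_j+\p_j\xi_i,\qquad 2\Ric_{ij}\approx-\p_tH_{ij}+\p_iZ^j+\p_jZ^i .
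$$
Take the trace of the second formula. Also average the two formulas and take the trace over the $y$-directions. This gives
$$
\cS\approx-\tfrac12\p_t\tr H+\div Z,\qquad 2\Lambda\approx-\tfrac12(\p_t+\Delta)\cT+\p_\a(\xi_\a+Z^\a).
$$
The part of $\Delta_{g(t)}G-\Delta G$ which is linear in $H$ is $-\p_i(H_{ij}\p_jG)+\frac12\nabla\tr H\cdot\nabla G$. Hence, up to an error bounded by $C\delta^2\mu^2(1+s^2)G/t$, the function $\cL G$ equals
\begin{multline*}
\p_i(H_{ij}\p_jG)-\div(GZ)+\p_\a\big(G(\xi_\a+Z^\a)\big)\\
+\tfrac12\left(G\,\p_t\tr H-\nabla\tr H\cdot\nabla G\right)-\tfrac12G(\p_t+\Delta)\cT .
\end{multline*}
Here we used $\p_\a G=0$. Since $\p_tG=\Delta G$, the last two terms are also divergences:
\begin{align*}
G\,\p_t\tr H-\nabla\tr H\cdot\nabla G&=\p_t(G\tr H)-\div(\tr H\,\nabla G),\\
G(\p_t+\Delta)\cT&=\p_t(G\cT)+\div(G\nabla\cT-\cT\nabla G).
\end{align*}
Put $f=\frac12(\tr H-\cT)G$, and let $Y$ be the sum of $\nabla f$ and all the spatial fluxes above. Using \eqref{e-mu}, we obtain
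\be\label{e-divergence}
|\cL G-(\p_t-\Delta)f-\div Y|\le C\delta^2\ell^2\Psi/t,
\ee
and, for $j\le3$,
$$
t^{\frac j2}|\p^jf|+t^{\frac{j+1}2}|\p^jY|\le C\delta\ell\,G_* .
$$
Multiply $f$ and $Y$ by a cutoff which is $1$ on $B$ and is supported in $2B$. Since $a\ge\sqrt t$, the last bounds now hold on $\R^n$. Define
$$
G_1=-f-\int_{t_0}^te^{(t-t')\Delta}\div Y(t')\,dt' .
$$
The Euclidean heat kernel $k_u$ satisfies $|\p^jk_u|\le Cu^{-j/2}k_{5u/4}$, and $k_{5u/4}*G_*(t')=G_*(t'+u)$. Put all derivatives on the kernel when $t'\le t/2$, and on $Y$ when $t'\ge t/2$. As $\ell$ is increasing, this gives
$$
t^{j/2}|\p^jG_1|\le C\delta\ell\,G_*\qquad(j\le2).
$$
By \eqref{e-HZ} it follows that $|(\cL-\p_t+\Delta)G_1|\le C\delta^2\mu\ell\,G_*/t\le C\delta^2\ell^2\Psi/t$. Together with \eqref{e-divergence}, this proves \eqref{e-corrector}.

\medskip
{\it Step 4: a supersolution.} By \eqref{e-Psi} and $|V|\le1/(4t)$, there is $C_4$ such that $t\cL\Psi\ge\frac12\Psi-C_4G$. Put
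$$
\nu(t)=C_5\delta^2\ell^2+\left(\frac{t_0}t\right)^{\frac14},\qquad \varphi(t)=2C_4\int_{t_0}^t\nu(t')\frac{dt'}{t'},\qquad U=e^\varphi(G+G_1+\nu\Psi).
$$
Since $G_*\le C\sqrt{G\Psi}$, for large $C_5$ we have $|G_1|\le\frac12(G+\nu\Psi)$. In particular $U>0$, and $U\ge\frac12\Psi$ at $t=t_0$. Using $t\nu'\ge-\nu/4$ and \eqref{e-corrector}, we get
$$
te^{-\varphi}\cL U\ge C_4\nu G-C\delta^2\ell^2\Psi+\nu\left(\tfrac14\Psi-C_4G\right)\ge0,
$$
again for large $C_5$. Also $\cL\Xi>0$. By \eqref{e-step1}, \eqref{e-Lw} and the maximum principle,
$$
w\le C\ell(\tau)U+\Xi\qquad\text{on }B\times[t_0,t_1].
$$
Finally $U\le Ce^\varphi/t$, and
$$
\varphi(t_1)\le C+C\delta^2\int_\tau^{t_1}\frac{dt}{t|\log t|}\le C+C\delta^2\log|\log\tau|\le C+C\delta^2|\log t_1| .
$$
Therefore $t_1w(z,t_1)\le Ct_1^{\frac1{16}-C\delta^2}+t_1$ for $|z|\le a/2$. The proposition follows when $C\delta^2\le\frac1{32}$.
\end{proof}

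\section{Cone singularity}\label{s-cone}

\begin{proof}[Proof of Theorem \ref{t-flow}]
Let $g(t)$ be the flow of Proposition \ref{p-flow}. It satisfies (i). Assertion (iii) follows from \eqref{e-core}, whose proof does not involve $\kappa$.

For (ii), let $w=(\kappa-\cS)_+$ and $I(t)=\int_Mw\,dV_{g(t)}$. Since $\Box w\le0$ weakly and $\p_tdV=(\div Z-\cS)dV$,
\be\label{e-I}
I'(t)\le-\int_M\cS w\,dV_{g(t)}\le\Big(\sup_Mw+|\kappa|\Big)I(t)
\ee
for almost every $t$. Suppose first that $\kappa\le0$. As $N$ has codimension two, $\int_M\Psi\,dV_{g(t)}\le C'$. So $I(t)\le C'\ell(t)\to0$ as $t\to0$, by Lemma \ref{l-tail}. By Proposition \ref{p-key}, the coefficient in \eqref{e-I} is integrable on $(0,T]$. Gronwall's inequality gives $I\equiv0$.

If $\kappa>0$, the case just proved gives $\cS\ge0$, so $w\le\kappa$. Then $I(t)\to0$ by (i) and dominated convergence, and \eqref{e-I} again gives $I\equiv0$.
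\end{proof}

The passage from the flow to rigidity is as in \cite[\S4]{LT}.

\begin{proof}[Proof of Theorem \ref{t-cone}]
Apply Theorem \ref{t-flow} with $\kappa=\sigma=\sigma(M)$. By (i), $v(t)=V_{g(t)}(M)$ tends to $1$ as $t\to0$. Apply the maximum principle to $\Box\cS\ge\frac2n\cS^2$, starting from times which tend to $0$, and then integrate $v'=-\int_M\cS\,dV_{g(t)}$. This gives
$$
\cS\ge\sigma\left(1-\tfrac2n\sigma t\right)^{-1},\qquad v(t)\le\left(1-\tfrac2n\sigma t\right)^{\frac n2}.
$$
So the smooth unit volume metric $v(t)^{-2/n}g(t)$ has scalar curvature at least $\sigma$. It is therefore Einstein with scalar curvature $\sigma$. In particular $\cS(g(t))$ is bounded, and (iii) forces $\b\equiv1$.

A Ricci flow which consists of Einstein metrics moves by scaling. Hence $g(t)=v(t)^{2/n}\Phi_t^*g_E$ for a fixed smooth Einstein metric $g_E$ and diffeomorphisms $\Phi_t$. By (i) the maps $\Phi_t$ are uniformly bi-Lipschitz. Along a sequence $t\to0$ they converge uniformly to a bi-Lipschitz homeomorphism $\Phi$. In coordinates,
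$$
\p_i\p_j\Phi_t^m=\Gamma(g(t))_{ij}^k\,\p_k\Phi_t^m-\Gamma(g_E)_{kl}^m\,\p_i\Phi_t^k\,\p_j\Phi_t^l .
$$
By (i), the convergence is therefore smooth on compact subsets of $M\setminus N$, and $g=\Phi^*g_E$ there.
\end{proof}

\section{Sharpness of the order}\label{s-example}

We now prove Theorem \ref{t-example}. The idea is to take a curve of Koch type in $\R^3$ whose length at scale $r$ grows like $|\log r|^4$. A conformal factor which behaves like $|\log r|^{-2}$ can be made superharmonic near the curve, and it shrinks the curve to finite length. In suitable coordinates the curve is then a straight line and the metric is continuous.

We use coordinates $(x,y)\in\R^2\times\R/\Z$ with $r=|x|$, and call $\{r=0\}$ the axis. Fix a smooth convex function $m$ on $\R$ with $m=0$ on $(-\infty,0]$, $m''>0$ on $(0,1)$ and $m'=1$ on $[1,\infty)$. For a large number $L$ put
$$
K(r)=L+m\left(\log\tfrac1r\right),\qquad \lambda(r)=(K/L)^4,\qquad \e(r)=K^{-\frac12}.
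$$
Until $L$ is fixed, all constants, including those in $O(\cdot)$, are independent of $L$.

\begin{lma}\label{l-curve}
There is a continuous curve $\gamma:\R\to\mathbb C$ with $\gamma(y+1)=\gamma(y)+1$ and $|\gamma(y)-y|\le CL^{-1/2}$, which has the following property. For $0<r\le1$, on every interval of length $4r$ it differs by at most $C\lambda(r)\e(r)r$ from an affine map of speed $\lambda(r)$.
\end{lma}

\begin{proof}
Let $r_j=4^{-j}$, $\lambda_j=\lambda(r_j)$ and $\e_j=\e(r_j)$. Then $0\le1-\lambda_j/\lambda_{j+1}\le C\e_j^2$. We construct continuous $1$-periodic functions $\phi_j$ which are affine on each interval $[ir_j,(i+1)r_j]$ and satisfy $r_j|\phi_j'|\le C_0\e_j\le1$. Start with $\phi_0=0$.

Let $z$ be the odd function on $[-\frac12,\frac12]$ with $z(u)=\min\{u,\frac12-u\}$ for $u\ge0$. On one of the above intervals, with midpoint $y_*$, write $y=y_*+r_ju$ and $\phi_j=\phi_j(y_*)+\a u$. Set $\phi_{j+1}=\phi_j+az(u)$, where $a\a\ge0$ and
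\be\label{e-chord}
\lambda_{j+1}\int_{-1/2}^{1/2}\cos(\a u+az(u))\,du=\lambda_j\int_{-1/2}^{1/2}\cos(\a u)\,du .
\ee
For $|a|\le1$ and $a\a\ge0$ we have $\cos(\a u+az)\le\cos(\a u)\cos(az)$. So the integral on the left is at most $1-ca^2$ times the one on the right. By the intermediate value theorem, \eqref{e-chord} has a solution with $|a|\le C_0\e_j$, where $C_0$ is an absolute constant. Then $r_{j+1}|\phi_{j+1}'|\le\frac14(|\a|+|a|)\le C_0\e_{j+1}$, which completes the induction.

Let $\gamma_j(y)=\lambda_j\int_0^ye^{\sqrt{-1}\phi_j}$. By \eqref{e-chord}, and because $\a u+az$ is odd, $\gamma_{j+1}=\gamma_j$ on $r_j\Z$. Hence $|\gamma_{j+1}-\gamma_j|\le C\lambda_j\e_jr_j$. These bounds decay geometrically, so $\gamma_j$ converges to a curve $\gamma$ with $|\gamma-\gamma_j|\le C\lambda_j\e_jr_j$. Since $\gamma_0(y)=y$, $|\gamma_j'|=\lambda_j$ and $|\gamma_j''|\le C\lambda_j\e_j/r_j$, the lemma follows.
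\end{proof}

\begin{lma}\label{l-core}
For large $L$ there is a continuous metric $g_*$ on $\R^2\times\R/\Z$, smooth off the axis and Euclidean for $r\ge2$, such that:
\begin{enumerate}
\item[(i)] $r^j|\p^j(g_*-c_0^2g_e)|\le C_j\e(r)$ for all $j\ge0$, where $c_0=1+O(L^{-1/2})$ is a constant;
\item[(ii)] $\cS(g_*)\ge-CL^{-3/2}$ for $r>0$, \ $\cS(g_*)\ge c/L$ for $\frac12\le r\le\frac34$, \ and $\cS(g_*)\ge c\,r^{-2}K^{-2}$ for $0<r\le\frac14$.
\end{enumerate}
\end{lma}

\begin{proof}
{\it Step 1: straightening the curve.} Let $\gamma_r$ be the convolution of $\gamma$ with a fixed even mollifier, rescaled to have support in $[-r,r]$. In the spirit of the Beurling--Ahlfors extension, put
$$
F(x,y)=\left(\gamma_r(y)+\sqrt{-1}\,x_1\gamma_r'(y),\ \lambda(r)x_2\right)\in\mathbb C\times\R,\qquad r=|x| .
$$
If $\gamma$ were affine of speed $\lambda$, and $\lambda$ were constant, then $F$ would be a similarity of ratio $\lambda$. Also $r^j|\lambda^{(j)}|\le C_j\lambda\e^2$ for $j\ge1$. So by Lemma \ref{l-curve}, on the ball of radius $r/2$ about a point with $0<r\le1$, the map $F$ differs from a similarity of ratio $\lambda(r)$ by a map whose derivatives of order $j\ge0$ are $O(\lambda\e r^{1-j})$.

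For $\frac12\le r\le1$ the similarity can be taken to be the isometry $(y+\sqrt{-1}x_1,x_2)$. Glue $F$ to this isometry by a cutoff in that region. Then
$$
g_1=\lambda^{-2}F^*g_e
$$
is periodic in $y$, is Euclidean for $r\ge1$, and satisfies $r^j|\p^j(g_1-g_e)|\le C_j\e$. For large $L$ it is a metric off the axis, and $K^8g_1$ is flat. With $f=2\log K$, this means
\be\label{e-Sg1}
\cS(g_1)=8\left(\Delta_{g_1}f+|\nabla f|_{g_1}^2\right).
\ee

\medskip
{\it Step 2: a conformal correction.} Regard $g_1$ and $f$ as defined on the flat torus $(\R/6\Z)^2\times\R/\Z$, where $r$ is the distance to the axis. Let $\mathcal A=\sqrt{\det g_1}\,g_1^{-1}$. We claim that there is a function $\psi$, smooth off the axis, such that
\be\label{e-psi}
\div\left(\mathcal A\nabla(f-\psi)\right)=\Delta f,\qquad r^j|\p^j\psi|\le C_j\e^3\quad(j\ge1).
\ee
Here the operators are Euclidean. Consider the Banach space of vector fields off the axis with the weighted H\"older norm
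$$
\|Y\|=\sup_z\ r\e^{-3}\left(|Y(z)|+r^{\frac12}[Y]_{C^{1/2}(B(z,r/10))}\right),\qquad r=r(z).
$$
Such fields lie in $L^q$ for $q<2$.

The operator $\Pi=\nabla\Delta^{-1}\div$ is bounded on this space, uniformly in $L$. To see this, split $Y$ by a cutoff at scale $r$ around $z$. The near part is controlled by the Schauder estimates. For the far part, the kernel of $\Pi$ is $O(d^{-3})$ and its gradient is $O(d^{-4})$, where $d$ is the distance. Writing $r'=r(z')$, we have
$$
\e(r')^3\le C\e(r)^3\max\{1,r'/r\}^{\frac12},\qquad \int_{B(z,\rho)}(r')^{-e}\,dz'\le C\rho^{3-e}\quad(e=\tfrac12,1).
$$
Summing over dyadic $\rho\ge cr$ bounds the contribution of the far part by $C\|Y\|\e^3/r$, and that of its gradient by $C\|Y\|\e^3/r^2$.

Multiplication by $\mathcal A-I$ has norm $O(L^{-1/2})$ on this space, and $\|(\mathcal A-I)\nabla f\|\le C$. By the contraction principle, the equation $Y=\Pi\big((\mathcal A-I)(\nabla f-Y)\big)$ has a solution with $\|Y\|\le C$. It is a gradient, $Y=\nabla\psi$, and \eqref{e-psi} follows from the interior Schauder estimates.

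Let $g_2=e^{4\psi}g_1$. We have $r^2\Delta f=2m''/K-2(m')^2/K^2$ and $r^2|\nabla f|^2=4(m')^2/K^2$. By \eqref{e-Sg1} and \eqref{e-psi}, for large $L$,
\be\label{e-Sg2}
\frac{e^{4\psi}}8\cS(g_2)=\frac{\Delta f}{\sqrt{\det g_1}}+|\nabla f|_{g_1}^2-|\nabla\psi|_{g_1}^2\ge\frac1{r^2}\left(\frac{m''}K+\frac{(m')^2}{K^2}-\frac C{K^3}\right).
\ee
Normalize $\psi$ to vanish at a point with $r=1$. Then $\psi=O(L^{-3/2})$ with all derivatives on $\{1\le r\le2\}$. Cut $\psi$ off in this region. Now $g_2$ is a metric on $\R^2\times\R/\Z$, off the axis, which is Euclidean for $r\ge2$.

Since $\int_0^r\e(\rho)^3\,d\rho/\rho\le C\e(r)$ for $r\le2$, we have $|\psi|\le CL^{-1/2}$. So $g_2$ satisfies (ii), by \eqref{e-Sg2}. For the same reason $\psi$ has a continuous limit $\psi_0(y)$ on the axis, and
\be\label{e-trace}
|\psi(x,y)-\psi_0(y')|\le C\e(r)\qquad\text{for }|y-y'|\le2r .
\ee

\medskip
{\it Step 3: a change of coordinates.} Let $c_0=\int_0^1e^{2\psi_0}$ and $\vartheta(y)=c_0^{-1}\int_0^ye^{2\psi_0}$. Mollifying as before, put
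$$
D(x,y)=\left(\vartheta_r'(y)\,x,\ \vartheta_r(y)\right).
$$
By \eqref{e-trace}, on the ball of radius $r/2$ about $(x,y)$, the map $D$ differs from a homothety of ratio $c_0^{-1}e^{2\psi_0(y)}$ followed by a translation by a map whose derivatives of order $j$ are $O(\e r^{1-j})$. So $D$ is $C^1$ up to the axis, and it is $O(L^{-1/2})$-close to the identity in $C^1$.

Glue $D$ to the identity in $\{\frac18\le r\le\frac14\}$. The result is a $C^1$ diffeomorphism which is smooth off the axis and changes $r$ by at most a factor of $2$. The metric $g_*=D_*g_2$ satisfies (i) and (ii).
\end{proof}

It remains to place many small copies of this metric in $M$. This step is modelled on Lohkamp's covering argument \cite{Lohkamp}.

\begin{proof}[Proof of Theorem \ref{t-example}]
Let $J\ge L^2$ be an integer. Let $N_0\subset\R^2\times\R^{n-2}$ be the product of a circle of length $J$ and a sphere $\mS^{n-3}$ of radius $J$, with metric $g_S$. (For $n=3$ the sphere consists of two points.) Near $N_0$ the Euclidean metric is
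$$
|dx|^2+(1+2\pi x_1/J)^2dy^2+(1+x_2/J)^2g_S .
$$
By a cutoff in $\{2\le r\le3\}$, change it to $|dx|^2+dy^2+g_S$ on $\{r\le2\}$. The new scalar curvature is $O(1/J)$. Then replace $|dx|^2+dy^2$ by the lift of $g_*$.

This gives a metric on $\R^n$ which is Euclidean outside the tube $\mathcal U=\{r<4\}$. By Lemma \ref{l-core}, its scalar curvature is at least some smooth function $k_0$, compactly supported in $\mathcal U$, with $k_0\ge-CL^{-3/2}$ everywhere and $k_0\ge c/L$ on $\mathcal U'=\{0.6\le r\le0.7\}$. The Poincar\'e inequality on the normal discs gives $\int_{\mathcal U}u^2\le C\int_{\mathcal U}|\nabla u|^2+C\int_{\mathcal U'}u^2$. Hence, for large $L$,
\be\label{e-tube}
\int_{\mathcal U}\left(|\nabla u|^2+k_0u^2\right)\ge\frac cL\int_{\mathcal U}u^2 .
\ee
This holds for every metric within a factor of $4$ of the product metric. Fix $L$ and $J$. Constants may now depend on them.

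Take a smooth metric on $M$ and a maximal $4\rho$-separated set $\{p_i\}$, where $\rho$ is small. By a cutoff in normal coordinates on $B(p_i,2\rho)$, make the metric Euclidean on each $B(p_i,\rho)$. Its scalar curvature stays bounded independently of $\rho$. Into each $B(p_i,\rho)$ insert a rescaled copy of a fixed ball of $\R^n$ containing $\ol{\mathcal U}$, with the metric just constructed. Call the result $\ol g$, and let $N$ be the union of the copies of $N_0$.

Let $k$ equal the rescaled $k_0$ in these balls and $\cS(\ol g)$ outside them. Then $k$ is smooth on $M$ and $k\le\cS(\ol g)$. The balls $B(p_i,5\rho)$ cover $M$ with bounded overlap, so the Poincar\'e inequality gives
$$
\int_Mu^2\le C\rho^2\int_M|\nabla u|^2+C\int_{\text{tubes}}u^2 .
$$
Let $a_n=\frac{4(n-1)}{n-2}$. Combining this with \eqref{e-tube}, we can fix $\rho$ so small that
\be\label{e-positive}
\int_M\left(a_n|\nabla u|^2+ku^2\right)\ge(c\rho^{-2}-C)\int_Mu^2\ge\int_Mu^2 .
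\ee

We finish with a conformal change whose factor is smooth across $N$. By Lemma \ref{l-core}, there is a smooth product metric $\ol g_0$ near $N$ such that, for small $r$,
\be\label{e-near}
r^j|\nabla^j(\ol g-\ol g_0)|\le C_j|\log r|^{-\frac12},\qquad \cS(\ol g)-k\ge c\,r^{-2}|\log r|^{-2}.
\ee
For small $\tau$, glue $\ol g_0$ to $\ol g$ by a cutoff in $\{\tau/2\le r\le\tau\}$. This gives a smooth metric $\ol g_\tau$ on $M$, equal to $\ol g$ for $r\ge\tau$, for which \eqref{e-positive} still holds.

Let $u>0$ be the first eigenfunction of $-a_n\Delta_{\ol g_\tau}+k$, with $\max u=1$. Its eigenvalue lies in $[1,\max k]$. By the Harnack inequality and the De Giorgi--Nash estimate \cite[Chapter 8]{GT}, we have $u\ge c$ and $\|u\|_{C^\a}\le C$, where $c,C,\a>0$ are independent of $\tau$. The Schauder estimates at scale $\tau$ then give $|\p^ju|\le C\tau^{\a-j}$ on $\{r\le\tau\}$ for $j=1,2$. Hence, for $0<r\le\tau$,
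$$
a_n|\Delta_{\ol g}u-\Delta_{\ol g_\tau}u|\le\frac{C\tau^\a}{r\tau},\qquad(\cS(\ol g)-k)u\ge\frac c{r\tau|\log\tau|^2}.
$$
Fix $\tau$ so small that the second bound exceeds the first. Then $(-a_n\Delta_{\ol g}+\cS(\ol g))u\ge u$ on all of $M\setminus N$. So $g=u^{4/(n-2)}\ol g$ has $\cS(g)\ge u^{-4/(n-2)}\ge1$. By \eqref{e-near}, the required estimates hold with the smooth metric $g_0=u^{4/(n-2)}\ol g_\tau$.
\end{proof}

\end{document}
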